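\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathbf{A}}

\begin{document}
\title[A min-max proof of EGH for products of linear forms]{A min-max proof of the Eisenbud-Green-Harris Conjecture for products of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abedelfatah showed that the Eisenbud-Green-Harris Conjecture holds, over every field, for regular sequences made of products of linear forms. We give a simpler proof. It rests on one identity, which writes the Hilbert series in question as a coefficientwise minimum of series that are visibly attained by ideals containing the required powers of the variables.
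\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be any field, and give $S=k[x_1,\dots,x_n]$ its standard grading. By a theorem of Macaulay \cite{macaulay}, lex ideals account for all Hilbert functions of graded ideals of $S$. Clements and Lindstr\"om \cite{clements} found the corresponding description for ideals that contain $x_1^{a_1},\dots,x_n^{a_n}$. Eisenbud, Green and Harris predicted that no further Hilbert functions appear when these powers are replaced by another regular sequence of the same degrees.

\begin{con}[EGH \cite{eisenbud}]\label{egh}
Let $f_1,\dots,f_n\in S$ be a regular sequence of forms of degrees $a_1,\dots,a_n$. Every graded ideal containing $f_1,\dots,f_n$ shares its Hilbert function with a graded ideal containing $x_1^{a_1},\dots,x_n^{a_n}$.
\end{con}

Richert \cite{richert} treated two variables, and Caviglia and Maclagan \cite{CM} treated rapidly increasing degrees. Other cases are collected in \cite{CDS}. Two recent preprints \cite{openai1,openai2} announce the conjecture in characteristic zero; we do not use them. Over an arbitrary field, Abedelfatah \cite[Corollary 4.3]{abed1} proved the conjecture when every $f_i$ is a product of linear forms. His inductive step \cite[Theorem 4.2]{abed1} requires only that $f_n$ be such a product and that the conjecture hold in $n-1$ variables. He extended the method in \cite[Theorem 3.4]{abed2} to ideals generated by products of linear forms. The shortest version of the argument that we know is the one given by Caviglia, De Stefani and Sbarra \cite[Theorem 4.9]{CDS}.

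These three proofs follow one plan. A degree $d$ is fixed, and the linear factors of one form are put in an order chosen recursively in terms of $d$. The successive colon ideals give lex-plus-powers ideals in $n-1$ variables. The choice of order is used to show that these ideals are nested in certain degrees, which allows them to be stacked correctly in degrees $d$ and $d+1$. Finally, the solutions for the different values of $d$ are patched together.

We keep the colon ideals, the induction on $n$ and the stacking from \cite{abed1}, and we also rely on the Clements-Lindstr\"om theorem. The new step is to take the coefficientwise maximum over all the remaining factors, where \cite{abed1} selects the factor that is best in degree $d$. These maxima decrease for a trivial reason. So every order of the factors gives ideals that are nested in all degrees, and the Hilbert series we want is the minimum over all orders. This removes the fixed degree, the recursive ordering, the argument for partial nesting and the check in two consecutive degrees. The patching is replaced by a finite sum of ideals.

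Section 2 recalls the Clements-Lindstr\"om theorem and two immediate consequences of it. Section 3 proves the min-max identity and deduces Abedelfatah's theorem and its corollaries.

\section{Background}
We count $S$ itself as a graded ideal. The Hilbert function of a graded ideal $I$ is recorded by the series
$$H(S/I)=\sum_{d\geq0}\dim_k(S/I)_d\,t^d.$$
Inequalities, maxima and minima of series are taken coefficient by coefficient. For $q\in S_1$, multiplication by $q$ identifies $S/(I:q)$, shifted by one degree, with the kernel of $S/I\to S/(I+\langle q\rangle)$. Hence
\begin{equation}\label{colon}
H(S/I)=H\bigl(S/(I+\langle q\rangle)\bigr)+t\,H\bigl(S/(I:q)\bigr).
\end{equation}

Let $\A=(a_1,\dots,a_n)$ be a sequence of positive integers, in any order. Put $\A'=(a_1,\dots,a_{n-1})$ and $M=\langle x_1^{a_1},\dots,x_n^{a_n}\rangle$.

\begin{defn}
Let $\HH(\A)$ be the set of series $H(S/J)$, where $J$ is a graded ideal containing $M$. A regular sequence of forms of degrees $a_1,\dots,a_n$ in $S$ \emph{satisfies EGH} if $H(S/I)\in\HH(\A)$ for every graded ideal $I$ that contains it.
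\end{defn}

Fix a lex order in which $x_i>x_j$ whenever $a_i<a_j$.

\begin{thm}[Clements-Lindstr\"om \cite{clements}; see also {\cite[Theorem 2.1]{CDS}}]\label{CL}
For each $h\in\HH(\A)$ there is a monomial ideal $L(h)\supseteq M$ with $H(S/L(h))=h$ such that, for every $d$, the space $L(h)_d$ is spanned by $M_d$ and some number of the lex-largest monomials of degree $d$ outside $M$.
\end{thm}

We call $L(h)$ the \emph{lex-plus-powers ideal} of $h$. Both parts of the next lemma are known. Part (a) is a case of an observation of Caviglia and Kummini \cite[Proposition 2.7]{CK}, and part (b) is the usual stacking construction, as in \cite{abed1,CDS}.

\begin{lem}\label{closure}\leavevmode
\begin{itemize}
\item[(a)] If $h,h'\in\HH(\A)$, then $\min(h,h')$ and $\max(h,h')$ belong to $\HH(\A)$.
\item[(b)] Let $n\geq2$ and $s=a_n$. If $h_0\geq h_1\geq\cdots\geq h_{s-1}$ belong to $\HH(\A')$, then $\sum_{j=0}^{s-1}t^jh_j\in\HH(\A)$.
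\end{itemize}
\end{lem}

\begin{proof}
(a) In each degree, one of $L(h)$ and $L(h')$ contains the other. So the quotients by $L(h)+L(h')$ and $L(h)\cap L(h')$ have series $\min(h,h')$ and $\max(h,h')$.

(b) For the same reason, $L(h_0)\subseteq\cdots\subseteq L(h_{s-1})$ in $k[x_1,\dots,x_{n-1}]$. Therefore
$$L(h_0)\oplus L(h_1)x_n\oplus\cdots\oplus L(h_{s-1})x_n^{s-1}\oplus x_n^sS$$
is an ideal of $S$. It contains $M$, and its quotient has series $\sum_j t^jh_j$.
\end{proof}

Recall that $n$ forms of positive degree in $n$ variables are a regular sequence exactly when the quotient by them has finite dimension over $k$. Suppose that $f_1,\dots,f_n$ is such a sequence and $q$ is a linear factor of $f_n$. Then $S/\langle f_1,\dots,f_{n-1},q\rangle$ has finite dimension, being a quotient of $S/\langle f_1,\dots,f_n\rangle$. So the images of $f_1,\dots,f_{n-1}$ in $S/\langle q\rangle\cong k[x_1,\dots,x_{n-1}]$ are a regular sequence, with the same degrees. We call it the \emph{restriction} of the sequence to $q=0$.

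\section{The main result}
We first prove the identity, which involves no regular sequence. Write $[s]=\{1,\dots,s\}$.

\begin{lem}\label{minmax}
Let $I$ be a graded ideal containing a product $q_1\cdots q_s$ of linear forms. For $T\subseteq[s]$ put $I_T=(I:\prod_{i\in T}q_i)$, and for $T\neq[s]$ put
$$g_T=\max_{i\in[s]\setminus T}H\bigl(S/(I_T+\langle q_i\rangle)\bigr).$$
Then $g_T\geq g_U$ whenever $T\subseteq U\subsetneq[s]$, and
\begin{equation}\label{identity}
H(S/I)=\min\bigl(g_{T_0}+t\,g_{T_1}+\cdots+t^{s-1}g_{T_{s-1}}\bigr),
\end{equation}
where the minimum is over all chains $T_0\subset T_1\subset\cdots\subset T_{s-1}\subset[s]$ with $|T_j|=j$.
\end{lem}

\begin{proof}
When $T$ grows, the ideal $I_T$ grows and the maximum runs over fewer indices. This gives the first assertion.

Put $h_T=H(S/I_T)$. For $i\notin T$ we have $(I_T:q_i)=I_{T\cup\{i\}}$, so \eqref{colon} reads
$$t\,h_{T\cup\{i\}}=h_T-H\bigl(S/(I_T+\langle q_i\rangle)\bigr).$$
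Taking the minimum of both sides over $i\notin T$, we get
$$h_T=g_T+t\min_{i\notin T}h_{T\cup\{i\}}=\min_{i\notin T}\bigl(g_T+t\,h_{T\cup\{i\}}\bigr).$$
Apply this $s$ times, starting from $h_\emptyset=H(S/I)$. Since $q_1\cdots q_s\in I$, we have $h_{[s]}=0$, and \eqref{identity} follows.
\end{proof}

\begin{thm}\label{main}
Let $n\geq2$, and let $f_1,\dots,f_n$ be a regular sequence of forms of degrees $a_1,\dots,a_n$ with $f_n=q_1\cdots q_s$, where the $q_i$ are linear. If the restriction to $q_i=0$ satisfies EGH for each $i$, then $f_1,\dots,f_n$ satisfies EGH. In particular, this is so if Conjecture \ref{egh} holds in $k[x_1,\dots,x_{n-1}]$.
\end{thm}

\begin{proof}
Let $I$ be a graded ideal containing $f_1,\dots,f_n$, and use the notation of Lemma \ref{minmax}. The ideal $I_T+\langle q_i\rangle$ contains $f_1,\dots,f_{n-1}$ and $q_i$, so the series of its quotient lies in $\HH(\A')$ by hypothesis. Hence every $g_T$ lies in $\HH(\A')$, by Lemma \ref{closure}(a). The $g_T$ decrease along each chain, so each sum in \eqref{identity} lies in $\HH(\A)$, by Lemma \ref{closure}(b). Their minimum $H(S/I)$ lies in $\HH(\A)$, by Lemma \ref{closure}(a).
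\end{proof}

The last assertion of the theorem is \cite[Theorem 4.2]{abed1}. The next two statements are \cite[Corollaries 4.3 and 4.4]{abed1}.

\begin{cor}\label{split}
Over any field, a regular sequence $f_1,\dots,f_n$ of products of linear forms satisfies EGH.
\end{cor}

\begin{proof}
If $n=1$, then $\langle f_1\rangle=\langle x_1^{a_1}\rangle$. If $n\geq2$, each restriction again consists of products of linear forms. It satisfies EGH by induction, and Theorem \ref{main} applies.
\end{proof}

\begin{cor}
Let $n\geq2$. A regular sequence of forms $f_1,\dots,f_n$ satisfies EGH as soon as $f_3,\dots,f_n$ are products of linear forms.
\end{cor}

\begin{proof}
The same induction reduces the claim to $n=2$. Extending scalars to the algebraic closure of $k$ preserves Hilbert series and regular sequences. Over that field binary forms are products of linear forms, so Corollary \ref{split} and Theorem \ref{CL} give a monomial ideal containing $x_1^{a_1},x_2^{a_2}$ with the required series. The same monomials generate a suitable ideal over $k$.
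\end{proof}

We close with an example in which no single chain attains the minimum in \eqref{identity}.

\begin{exa}
The ideal
$$I=\langle x_1^2,\ x_1x_3,\ x_2x_3,\ x_1x_2^2,\ x_2^3,\ x_3^4\rangle\subset k[x_1,x_2,x_3]$$
contains the regular sequence $x_1^2,\ (x_2+x_3)^4,\ x_2x_3$, of degrees $\A=(2,4,2)$. Take $q_1=x_2$ and $q_2=x_3$. The quotients by $I+\langle x_2\rangle$ and $I+\langle x_3\rangle$ have series $1+2t+t^2+t^3$ and $1+2t+2t^2$. Moreover, $(I:x_2)=\langle x_3,x_1^2,x_1x_2,x_2^2\rangle$ and $(I:x_3)=\langle x_1,x_2,x_3^3\rangle$. Thus
$$g_\emptyset=1+2t+2t^2+t^3,\qquad g_{\{1\}}=1+2t,\qquad g_{\{2\}}=1+t+t^2.$$
With $x_1>x_3>x_2$, the two chains give the following series and lex-plus-powers ideals:
\begin{align*}
g_\emptyset+t\,g_{\{1\}}&=1+3t+4t^2+t^3, & &M+\langle x_1x_2x_3,\ x_1x_2^2,\ x_2^2x_3\rangle,\\
g_\emptyset+t\,g_{\{2\}}&=1+3t+3t^2+2t^3, & &M+\langle x_1x_3,\ x_1x_2^2,\ x_2^3x_3\rangle.
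\end{align*}
The sum of these ideals is $J=M+\langle x_1x_3,\ x_1x_2^2,\ x_2^2x_3\rangle$, and
$$H(S/J)=1+3t+3t^2+t^3=H(S/I).$$
\end{exa}

\end{document}
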